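\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sub}{\mathcal S}
\newcommand{\M}{\mathfrak M}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\mathrm{per}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hH}{$(\mathcal H)$}
\newcommand{\hC}{$(\mathcal C)$}
\newcommand{\hA}[1]{$(\mathcal A_{#1})$}
\newcommand{\hL}[1]{$(\mathcal L_{#1})$}

\title{Vanishing Discount Limits for Contact Hamilton--Jacobi Equations on $\R^n$ without Localization of the Aubry Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35D40, 35F21, 37J51, 49L25}
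\keywords{viscosity solution, vanishing discount, contact Hamiltonian, Mather measure}

\begin{document}

\begin{abstract}
We study the maximal solutions of $H(x,Du,\lambda u)=c$ in $\R^n$ as $\lambda\to0^+$. We prove the selection principle of Tu and Zhang without their three structural conditions, for discounts vanishing to any positive order, and in a regime where mass can escape to infinity. If $H$ is convex in $(p,u)$, a monotonicity property gives convergence, or divergence to $+\infty$, as soon as $H(x,0,0)\le c$ near infinity, with no nondegeneracy of the discount. The argument also applies to arbitrary local perturbations of a class of periodic Hamiltonians. Two counterexamples delimit these results. The second shows that a Hamiltonian which is convex in $p$, and smooth and uniformly increasing in $u$, need not select a limit.
\end{abstract}

\maketitle

\section{Introduction}

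\subsection{Motivation}
For a continuous Hamiltonian $H(x,p,u)$ on $\R^n\times\R^n\times\R$, consider
\begin{equation}\label{DP}
H(x,Du,\lambda u)=c\quad\text{in }\R^n
\end{equation}
and its formal limit as $\lambda\to0^+$,
\begin{equation}\label{EP}
H(x,Du,0)=c\quad\text{in }\R^n.
\end{equation}
The natural level is the critical value $c(H)$, the least $c$ for which \eqref{EP} has a subsolution. Both equations may have many solutions. The question is whether the maximal solution $u_\lambda$ of \eqref{DP} converges, and to which solution of \eqref{EP}.

Tu and Zhang \cite[Theorem 1.1]{TZ} treat convex, coercive Hamiltonians under three groups of hypotheses. The first is the condition of Ishii and Siconolfi \cite{IS}: for some $\eps>0$,
\begin{equation}\label{IS}
\limsup_{|x|\to\infty}\max_{|p|\le\eps}H(x,p,0)<\max_x\min_pH(x,p,0)<\infty.
\end{equation}
It confines the Aubry set to a compact region. The second requires $H$ to be differentiable in $u$, with $\partial_uH$ between positive constants for bounded $p$. The third is one of three global conditions $(\mathcal P_1)$--$(\mathcal P_3)$, which serve to derive a variational formula for $u_\lambda$. Their limit is the supremum of the subsolutions $w$ of \eqref{EP} satisfying $\int w\,\partial_uL(x,v,0)\,d\mu\ge0$ for a family of Mather-type measures $\mu$, where $L$ is the Lagrangian.

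We remove the third group and weaken the other two. Our proofs construct subsolutions directly, so they need neither a comparison principle nor minimizing curves.

\subsection{Setting}
The following is assumed throughout.
\begin{itemize}[leftmargin=1.5cm]
\item[\hH] $H$ is continuous, convex in $p$, nondecreasing in $u$, and $H\to+\infty$ as $|p|\to\infty$, locally uniformly in $(x,u)$.
\end{itemize}
We fix a real number $c$ for which \eqref{EP} has a subsolution. The main case is $c=c(H)$, but larger levels are allowed. For $\lambda\in[0,1]$, let $\Sub_\lambda$ be the set of continuous viscosity subsolutions of \eqref{DP}. Elements of $\Sub_0$ are called \emph{critical subsolutions}. For $\lambda>0$ put $u_\lambda=\sup\Sub_\lambda$. In all our settings, $u_\lambda$ is either the maximal solution or identically $+\infty$ (Proposition \ref{perron}).

Our basic condition at infinity is a non-strict inequality at a single momentum.
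\begin{itemize}[leftmargin=1.5cm]
\item[\hA0] There is $R_0>0$ such that $H(x,0,0)\le c$ for $|x|\ge R_0$.
\end{itemize}
Let $L(x,v,u)=\sup_p\{p\cdot v-H(x,p,u)\}$. A \emph{Mather measure} is a probability measure $\mu$ on $\R^n\times\R^n$ such that
\[
\int|v|\,d\mu<\infty,\qquad \int v\cdot D\phi\,d\mu=0\ \ \text{for all }\phi\in C^1_c(\R^n),\qquad \int\big(L(x,v,0)+c\big)\,d\mu\le0.
\]
The set $\M$ of these measures may be empty, and its elements need not have compact support. The selection formula uses two hypotheses on $L$.
\begin{itemize}[leftmargin=1.5cm]
\item[\hL1] $H$ is superlinear in $p$, locally uniformly in $(x,u)$. There are $q>0$, a nondecreasing $\rho:(0,\infty)\to(0,\infty)$ with $\rho(\lambda t)/\rho(\lambda)\to t^q$ as $\lambda\to0^+$ for each $t>0$, and continuous $a_\pm\ge0$ such that
\[
\frac{L(x,v,0)-L(x,v,\pm t)}{\rho(t)}\longrightarrow\pm a_\pm(x,v)\quad\text{locally uniformly as }t\to0^+.
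\]
\item[\hL2] $\mu(\{a_+a_->0\})>0$ for every $\mu\in\M$.
\end{itemize}
With $r^\pm=\max\{\pm r,0\}$, we set
\[
\Psi(x,v,r)=a_+(x,v)(r^+)^q-a_-(x,v)(r^-)^q .
\]
The formula also requires one of two stronger forms of \hA0. The first localizes the problem and the second does not.
\begin{itemize}[leftmargin=1.5cm]
\item[\hA1] There are $R_0,\eps_0>0$ such that $H(x,p,0)\le c-\eps_0$ for $|x|\ge R_0$ and $|p|\le\eps_0$.
\item[\hA2] \hA0 holds, and there is $C_*>0$ such that, for $|x|\ge R_0$, we have $H(x,p,0)\le C_*$ when $|p|\le1/C_*$, and, for all $p$,
\[
H(x,p,C_*)>c,\qquad C_*^{-1}\rho(|r|)\le|H(x,p,r)-H(x,p,0)|\le C_*\rho(|r|)\quad\text{if }0<|r|\le1/C_*.
\]
\end{itemize}
For convergence alone, \hL1, \hL2, \hA1 and \hA2 can be replaced by \hA0 and a convexity condition.
\begin{itemize}[leftmargin=1.5cm]
\item[\hC] There is $q>0$ such that, for each $x$, both maps $(p,s)\mapsto H(x,p,\pm s^{1/q})$ are convex on $\R^n\times[0,\infty)$.
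\end{itemize}

\subsection{Main Results}

\begin{thm}\label{main}
Assume \hH, \hL1, \hL2, and one of \hA1, \hA2. Then $u_\lambda\to u_0:=\sup\E$ locally uniformly as $\lambda\to0^+$, where
\[
\E=\Big\{w\in\Sub_0\cap L^\infty(\R^n):\ w\le0\text{ outside a compact set},\ \int\Psi(x,v,w(x))\,d\mu\le0\text{ for all }\mu\in\M\Big\}.
\]
Either $u_0\equiv+\infty$ or $u_0$ solves \eqref{EP}, and the latter holds if $\M\ne\emptyset$. If \hA1 holds and $c=c(H)$, then $\M\neq\emptyset$, and $u_0$ is the largest $w\in\Sub_0$ with $\int\Psi(x,v,w(x))\,d\mu\le0$ for all $\mu\in\M$.
\end{thm}

The next result needs no nondegeneracy, no superlinearity and no uniformity in $x$.

\begin{thm}\label{convex}
Assume \hH, \hA0 and \hC. Then $w_\lambda:=\sup\{w\in\Sub_0:w\le u_\lambda\}$ is nondecreasing as $\lambda$ decreases, and $u_\lambda\to u_0:=\lim_{\lambda\to0^+}w_\lambda$ locally uniformly. Either $u_0\equiv+\infty$ or $u_0$ solves \eqref{EP}.
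\end{thm}

The same mechanism works against a periodic background, where \hA0 may fail.

\begin{thm}\label{periodic}
Let $H(x,p,u)=G(x,p)+u$ satisfy \hH, where $G$ coincides for $|x|\ge R_0$ with a $\mathbb Z^n$-periodic superlinear Hamiltonian $G_\per$. Let $c_\per$ be the ergodic constant of $G_\per$ on $\mathbb T^n$, and let $c\ge\max\{c(H),c_\per\}$. If $c=c_\per$, assume that $G_\per(x,D\psi)=c$ has a periodic subsolution $\psi$ with zero mean for every Mather measure of $G_\per$ on $\mathbb T^n$. Then $u_\lambda$ converges locally uniformly, either to a solution of \eqref{EP} or to $+\infty$.
\end{thm}

Finally, \hA0 cannot be relaxed to an asymptotic inequality, and \hL1 cannot be replaced by smoothness of $H$ in $u$.

\begin{thm}\label{counter}
In each of the following classes there is an $H$ satisfying \hH, with $c=c(H)=0$, for which $u_\lambda$ is locally bounded as $\lambda\to0^+$ and does not converge.
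\begin{itemize}
\item[(i)] $n=1$, $H=G(x,p)+u$ is superlinear, all parts of \hA2 other than \hA0 hold, and $H(x,0,0)\le1/|x|$ for $|x|\ge2$.
\item[(ii)] $n=2$, \eqref{IS} holds, $H$ is smooth in $u$ with $\frac14\le\partial_uH\le\frac74$ and $\partial_u^2H$ bounded, and $C^{-1}|p|^2-C\le H(x,p,u)-u\le C|p|^2+C$ for some $C>0$.
\end{itemize}
\end{thm}

\subsection{Discussion on the Assumptions}

\subsubsection{Comparison with the theorem of Tu and Zhang}
Since $c(H)\ge\max_x\min_pH(x,p,0)$, condition \eqref{IS} implies \hA1 with $c=c(H)$. After a reduction to superlinear $H$, the statement in \cite{TZ} involves $\partial_uL(x,v,0)$, and the proof uses locally uniform convergence of the difference quotients of $L$. This is \hL1 with $\rho(t)=t$ and $a_\pm=-\partial_uL(x,v,0)$. We read it as a hypothesis of their theorem. It does not follow from the others: the Hamiltonian of Theorem \ref{counter}(ii) satisfies their $(\mathcal H_1)$--$(\mathcal H_3)$ and $(\mathcal P_3)$, and convergence fails for it.

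If $p_t$ is a maximizer in the definition of $L(x,v,t)$, then
\begin{equation}\label{sandwich}
H(x,p_t,t)-H(x,p_t,0)\le L(x,v,0)-L(x,v,t)\le H(x,p_0,t)-H(x,p_0,0).
\end{equation}
So the lower bound on $\partial_uH$ in \cite{TZ} gives $a_\pm>0$, hence \hL2. Theorem \ref{main} therefore yields their selection principle, written with all Mather measures, without $(\mathcal P_1)$--$(\mathcal P_3)$. By \eqref{sandwich}, an expansion of $H$ in $u$ passes to $L$ when $H(x,\cdot,0)$ is strictly convex, or when the leading coefficients do not depend on $p$.

\subsubsection{Examples}
Let $H=|p|^2+b(x)\cdot p+V(x)+a(x)f(u)$, where $b$ and $a$ are bounded and continuous, $\inf a>0$, $V\in C_c(\R^n)$ has any sign, and $f(u)$ is $u$, $u^3$ or $u\log(e+1/|u|)$. Theorem \ref{main} applies through \hA2 at the level $c=\max\{0,c(H)\}$. If $c=0$, then \hA1 fails, and every zero or periodic orbit of $b$ outside $\supp V$ carries a Mather measure.

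Condition \hC{} holds whenever $H$ is convex in $(p,u)$, which is one part of $(\mathcal P_2)$. It also holds for $H=G(x,p)+a(x)|u|^{q-1}u$ with any $q>0$ and any continuous $a\ge0$. Here $a$ may vanish on the supports of some Mather measures. Under \hL1 and \hA1, a single $\mu\in\M$ with $\int a_+\,d\mu>0$ rules out divergence (Lemma \ref{constraint}).

The zero mean condition in Theorem \ref{periodic} holds, for instance, if $G_\per$ has a unique projected Mather measure.

\subsection{Literature Review}
On closed manifolds, convergence for the linear discount is due to Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}. Contact Hamiltonians were treated in \cite{CCIZ,WYZ}, degenerate discounts in \cite{Zav,CFZZ}, and sign-changing discounts in \cite{DNYZ,NYZ}. Ni and Zavidovique \cite{NZ} recently proved a nonlinear selection formula on closed manifolds. They assume strict monotonicity in $u$ and \hL1, \hL2 with $\rho(t)=t^q$ and $a_+=a_-$. Our constraints $\int\Psi\,d\mu\le0$ extend theirs, and unweighted time averages, which we use in Proposition \ref{lower}, also drive their proof. The results we know for nonnegative discounts require positivity on every Mather measure. Theorem \ref{convex} does not.

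On $\R^n$, the results of \cite{IS,TZ} concern localized Aubry sets. Loss of mass at infinity has been studied for $G=G_\per-V$ with $V\in C_c(\R^n)$ and a linear discount. Capuzzo Dolcetta and Davini \cite{CDD} settled the case $n=1$, and their argument for $c>c_\per$ works in any dimension. In general dimension, Davini \cite{Dav} proved convergence for $V\le0$, and for $V\ge0$ when the selected periodic solution has zero mean for all periodic Mather measures. Theorem \ref{periodic} extends the convergence statement of the latter result to potentials of any sign (see Remark \ref{bounded}). We do not recover the formulas for the limit in \cite{Dav}, and we do not settle the periodic problem without the zero mean condition.

Nonconvergence is known for nonconvex Hamiltonians \cite{Zil} and for systems \cite{Ish}, and it is reported in \cite{NZ} for infinitely flat discounts. We know of no earlier example with the properties in Theorem \ref{counter}(ii).

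The convex combination in Lemma \ref{scaling} appears, for $q=1$, in \cite[Section 5]{TZ} as a barrier for a comparison principle. To our knowledge, it has not been observed before that it forces convergence.

\subsection{Organization of the paper}
Section \ref{sec:pre} collects facts on subsolutions and Mather measures. Section \ref{sec:max} discusses $u_\lambda$ and gives a convergence criterion. Theorem \ref{main} is proved in Section \ref{sec:sel}, Theorems \ref{convex} and \ref{periodic} in Section \ref{sec:env}, and Theorem \ref{counter} in Section \ref{sec:ex}. The Appendix constructs approximate periodic correctors.

\section{Notation and Preliminaries for the Ergodic Problem}\label{sec:pre}

We write $B_R$ for the open ball of radius $R$ centered at $0$, and $\ell(x,v)=L(x,v,0)+c$. Fix $\chi\in C^1_c(B_2;[0,1])$ with $\chi=1$ on $B_1$, and put $\chi_N(x)=\chi(x/N)$.

\subsection{Subsolutions}
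By convexity and coercivity, $z\in\Sub_\lambda$ if and only if $z$ is locally Lipschitz and $H(x,Dz,\lambda z)\le c$ almost everywhere; see \cite{Tran} for this and for the standard stability and Perron arguments. Two Lipschitz functions have the same gradient almost everywhere on the set where they coincide. So a maximum or minimum of locally Lipschitz functions is a subsolution if each function satisfies the inequality where it is the active one. By monotonicity, $\Sub_\lambda$ is stable under subtraction of positive constants, and a critical subsolution satisfies $H(x,Dw,\lambda w)\le c$ almost everywhere on $\{w\le0\}$.

Part (ii) of the next lemma is essentially \cite[Proposition 2.1]{IS}.

\begin{lem}\label{cutoff}
\begin{itemize}
\item[(i)] Under \hA0, the set $\Sub_0$ contains a bounded function.
\item[(ii)] Under \hA1, for every $w\in\Sub_0$ and $R>R_0$ there is $\tilde w\in\Sub_0$ which equals $w$ on $B_R$ and is a negative constant outside a compact set.
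\end{itemize}
\end{lem}

\begin{proof}
Take $w\in\Sub_0$, $R>R_0$ and $M$ large. For (i), use $\max\{\min\{w,M\},-M\}$. For (ii), use $\max\{\min\{w,M-\eps_0|x|\},-M\}$. Both equal $w$ on $B_R$, and all the functions involved are critical subsolutions in $\{|x|>R_0\}$.
\end{proof}

\subsection{The Legendre transform and Mather measures}
In this subsection $H$ is superlinear and satisfies \hA0. Then $L$ is finite, continuous, nonincreasing in $u$, and superlinear in $v$ locally uniformly in $(x,u)$. Also $\ell\ge0$ for $|x|\ge R_0$. Under \hA1 or \hA2 there are $\delta,C>0$ such that
\begin{equation}\label{growth}
\ell(x,v)\ge\delta|v|-C\quad\text{on }\R^n\times\R^n.
\end{equation}
Let $z\in\Sub_\lambda$ and let $z^k\to z$ be its mollifications. The inequalities of Jensen and Fenchel give
\begin{equation}\label{fenchel}
v\cdot Dz^k(x)\le L(x,v,\lambda z(x))+c+o(1)\quad\text{as }k\to\infty,
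\end{equation}
uniformly in $v$ and locally uniformly in $x$. In particular, for $w\in\Sub_0$ and any Lipschitz curve $\gamma$,
\begin{equation}\label{dom}
(w\circ\gamma)'\le\ell(\gamma,\dot\gamma)\quad\text{almost everywhere.}
\end{equation}
For $\mu\in\M$ and $N\ge R_0$, testing with $\chi_Nz^k$ and using $(1-\chi_N)\ell\ge0$, we get
\begin{equation}\label{test}
\int\chi_N\,v\cdot Dz^k\,d\mu=-\int z^k\,v\cdot D\chi_N\,d\mu,\qquad\int\chi_N\ell\,d\mu\le0.
\end{equation}

\begin{lem}\label{support}
For $\mu\in\M$ and $R>0$, the set $\supp\mu\cap(\overline B_R\times\R^n)$ is compact. Under \hA1 there is $R_1>R_0$ such that $\supp\mu\subset\overline B_{R_1}\times\R^n$ for all $\mu\in\M$.
\end{lem}

\begin{proof}
Let $w\in\Sub_0$ be bounded, with $|Dw|\le A$ almost everywhere in an open set $U$. Let $U'$ be a ball with closure in $U$. For large $N$, \eqref{fenchel} gives
\[
\chi_N(\ell-v\cdot Dw^k)\ge\mathbf 1_{U'}(x)(\ell-A|v|)^+-o(1)\quad\text{as }k\to\infty.
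\]
By \eqref{test}, the integral of the left side is $O(1/N)$, uniformly in $k$. Hence $\ell\le A|v|$ on $\supp\mu\cap(U\times\R^n)$.

Taking $U=B_{R+1}$ and using superlinearity proves the first claim. Under \hA1, choose $w$ constant outside some $B_{R_1}$ with $R_1>R_0$. Take $U=\{|x|>R_1\}$ and $A=0$, and note that $\ell\ge\eps_0$ on $U\times\R^n$.
\end{proof}

\section{The maximal solution via Perron's method}\label{sec:max}

Here we assume only that $\Sub_0$ contains a bounded function. After subtracting a constant, we fix $w_*\in\Sub_0$ with $-C_0\le w_*\le0$. Then $w_*\in\Sub_\lambda$ for all $\lambda$. Put $\Sub^*_\lambda=\{z\in\Sub_\lambda:z\ge w_*\}$.

\begin{prop}\label{perron}
On each ball, the functions in $\bigcup_{0<\lambda\le1}\Sub^*_\lambda$ have a common Lipschitz constant. For each $\lambda\in(0,1]$, either $u_\lambda\equiv+\infty$, or $u_\lambda$ belongs to $\Sub^*_\lambda$ and solves \eqref{DP}.
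\end{prop}

\begin{proof}
Every $z\in\Sub_\lambda^*$ satisfies $H(x,Dz,-C_0)\le c$, so coercivity gives the first claim. Since $\max\{z,w_*\}\in\Sub_\lambda^*$ for $z\in\Sub_\lambda$, we have $u_\lambda=\sup\Sub^*_\lambda$. If this supremum is finite at one point, it is locally Lipschitz. It is then a solution by Perron's method.
\end{proof}

Call $u$ a \emph{limit function} if it is the locally uniform limit of some $z_j\in\Sub^*_{\lambda_j}$ with $\lambda_j\to0^+$. Limit functions belong to $\Sub_0$ and are bounded below by $-C_0$.

\begin{lem}\label{criterion}
Let $\F\subset\Sub_0$ contain $w_*$. Suppose that
\begin{itemize}
\item[(a)] $\liminf_{\lambda\to0^+}u_\lambda\ge w$ pointwise for every $w\in\F$;
\item[(b)] $u\le\sup\F$ for every limit function $u$.
\end{itemize}
Then $u_\lambda\to\sup\F$ locally uniformly, and $\sup\F$ is either identically $+\infty$ or a solution of \eqref{EP}.
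\end{lem}

\begin{proof}
Suppose that $\limsup_{\lambda\to0^+}u_\lambda(x)>m>(\sup\F)(x)$ for some $x$ and $m$. Choose $\lambda_j\to0^+$ and $z_j\in\Sub_{\lambda_j}$ with $z_j(x)>m$. The functions $\max\{z_j-z_j(x)+m,w_*\}$ belong to $\Sub^*_{\lambda_j}$ and equal $m$ at $x$. A subsequence converges to a limit function $u$ with $u(x)=m$, contrary to (b). Together with (a), this gives pointwise convergence in $(-\infty,+\infty]$. The rest follows from Proposition \ref{perron} and stability.
\end{proof}

\section{Selection principle}\label{sec:sel}

In this section we assume \hL1 and one of \hA1, \hA2. Condition \hL2 is used only from Proposition \ref{lower} on. Define
\[
\Delta_\lambda(x,v,r)=\frac{L(x,v,0)-L(x,v,\lambda r)}{\rho(\lambda)} .
\]
By \hL1, $\rho(\lambda)\to0$, and $\Delta_\lambda\to\Psi$ locally uniformly in $(x,v)$ for each $r$. Since $\Delta_\lambda$ is nondecreasing in $r$ and $\Psi$ is continuous, the convergence is locally uniform in $(x,v,r)$.

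Under \hA2, taking Legendre transforms gives
\begin{equation}\label{twosided}
C_*^{-1}\rho(|r|)\le|L(x,v,r)-L(x,v,0)|\le C_*\rho(|r|)\qquad\text{for }|x|\ge R_0,\ 0<|r|\le1/C_*.
\end{equation}
Moreover, every $z\in\Sub^*_\lambda$ is then bounded, because $\lambda z\le C_*$ outside $B_{R_0}$.

In both cases, Lemma \ref{support} and \eqref{twosided} show that, for $\mu\in\M$ and $r\in\R$,
\begin{equation}\label{bdd}
\Psi(\cdot,\cdot,r)\text{ and }\Delta_\lambda(\cdot,\cdot,r)\text{ are bounded on }\supp\mu,\text{ uniformly for small }\lambda.
\end{equation}

\subsection{The upper bound}

\begin{lem}\label{constraint}
Let $z_j\in\Sub^*_{\lambda_j}$ with $\lambda_j\to0^+$, and let $f$ be continuous with $-C_0\le f\le\liminf_jz_j$. Then $\int\Psi(x,v,f(x))\,d\mu\le0$ for every $\mu\in\M$. In particular, if $\int a_+\,d\mu>0$ for some $\mu\in\M$, then $u_\lambda(0)$ stays bounded as $\lambda\to0^+$.
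\end{lem}

\begin{proof}
Multiply \eqref{fenchel} for $z_j$ by $\chi_N$, integrate, use \eqref{test} and let $k\to\infty$. This gives
\[
\rho(\lambda_j)\int\chi_N\,\Delta_{\lambda_j}(x,v,z_j(x))\,d\mu\le\int z_j\,v\cdot D\chi_N\,d\mu .
\]
The right side tends to $0$ as $N\to\infty$, since $\mu$ has compact support under \hA1 and $z_j$ is bounded under \hA2. By \eqref{bdd} with $r=-C_0$, the functions $\Delta_{\lambda_j}(x,v,z_j(x))$ have a common lower bound on $\supp\mu$ for large $j$. Their lower limit is at least $\Psi(x,v,f(x))$. Fatou's lemma, first in $N$ and then in $j$, proves the first claim.

If $u_\lambda(0)$ is unbounded as $\lambda\to0^+$, we can choose $z_j$ with $z_j(0)\to\infty$. Then $z_j\to\infty$ locally uniformly, and $f\equiv1$ gives $\int a_+\,d\mu\le0$ for all $\mu\in\M$.
\end{proof}

\begin{prop}\label{upper}
Every limit function $u$ satisfies $u\le\sup\E$.
\end{prop}

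\begin{proof}
By Lemma \ref{constraint}, $u$ satisfies the integral constraints in $\E$. Under \hA1, apply Lemma \ref{cutoff}(ii) with any $R>R_1$. By Lemma \ref{support}, the resulting function lies in $\E$, and it equals $u$ on $B_R$.

Now assume \hA2. Let $z_j\in\Sub^*_{\lambda_j}$ converge to $u$, and fix $R>R_0$ and $\eta>0$. Choose $j$ with $z_j>u-\eta$ on $\overline B_R$. Put $r=\min\{\lambda_j\eta,1/C_*\}$ and $\sigma=\rho(r)/C_*$. Then
\[
H(x,Dz_j,0)\le c-\sigma\quad\text{almost everywhere on }\{|x|>R_0,\ z_j>\eta\}.
\]
For $s\in(0,1)$ let $g=(1-s)z_j-sC_*^{-1}(|x|-R)^+$. On the same set, convexity gives
\[
H(x,Dg,0)\le(1-s)(c-\sigma)+sC_*.
\]
Fix $s$ so small that the right side is at most $c$ and $g>u-\eta$ on $\overline B_R$.

Since $\{g>\eta\}\subset\{z_j>\eta\}$, condition \hA0 shows that $h=\max\{g,\eta\}$ is a critical subsolution in $\{|x|>R_0\}$. Since $z_j$ is bounded, $h=\eta$ outside a compact set. Hence $w=\min\{u-\eta,h\}-\eta$ equals $u-2\eta$ on $B_R$, belongs to $\Sub_0$, is bounded, and is nonpositive outside a compact set. As $w\le u$, it satisfies the integral constraints, so $w\in\E$. Finally, $R$ and $\eta$ are arbitrary.
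\end{proof}

\subsection{The lower bound}

\begin{prop}\label{lower}
Assume \hL2 and let $w\in\E$. Under \hA1, assume also that $w$ is constant outside a compact set. Then for every $\eps>0$ we have $u_\lambda\ge w-2\eps$ in $\R^n$ for all small $\lambda$.
\end{prop}

\begin{proof}
Put $f=w-\eps$. Choose $R\ge R_0$ so that, on $\{|x|\ge R\}$, $w$ is nonpositive and, under \hA1, constant. For a Lipschitz curve $\gamma:[0,T]\to\R^n$ define
\[
g_\lambda(t)=L\big(\gamma,\dot\gamma,\lambda f(\gamma)\big)+c-(w\circ\gamma)'(t).
\]

\textbf{Step 1. Pointwise bounds.} The following bounds hold for almost every $t$ and all small $\lambda$, with constants independent of $\gamma$. By \eqref{dom},
\begin{equation}\label{g1}
g_\lambda\ge-\rho(\lambda)\,\Delta_\lambda(\gamma,\dot\gamma,f(\gamma)).
\end{equation}
Since $L$ is superlinear and $w$ is locally Lipschitz, for each $N\ge R$ there is $V_N\ge1$ such that
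\begin{equation}\label{g2}
g_\lambda\ge|\dot\gamma|\quad\text{when }|\gamma|\le N\text{ and }|\dot\gamma|\ge V_N.
\end{equation}
When $|\gamma|\ge R$ we have $f(\gamma)\le-\eps$. Under \hA1 this gives $g_\lambda\ge\ell(\gamma,\dot\gamma)\ge\eps_0$. Under \hA2, \eqref{g1} and \eqref{twosided} give $g_\lambda\ge\rho(\lambda\eps)/C_*$. Let $K=\overline B_R\times\overline B_{V_R}$. Combining these facts with \hL1, we find $\sigma,C_1>0$ such that
\begin{equation}\label{g3}
g_\lambda\ge\sigma\rho(\lambda)\quad\text{when }(\gamma,\dot\gamma)\notin K,\qquad g_\lambda\ge-C_1\rho(\lambda)\quad\text{always.}
\end{equation}

\textbf{Step 2. For small $\lambda$, every curve satisfies $\int_0^Tg_\lambda\,dt\ge-\eps$.} Otherwise there are $\lambda_j\to0^+$ and curves $\gamma_j:[0,T_j]\to\R^n$ with $\int_0^{T_j}g_j\,dt<-\eps$, where $g_j$ denotes the corresponding integrand. Write $\rho_j=\rho(\lambda_j)$. By \eqref{g3}, $T_j\ge\eps/(C_1\rho_j)\to\infty$.

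Let $\mu_j$ be the image of normalized Lebesgue measure on $[0,T_j]$ under $(\gamma_j,\dot\gamma_j)$. Along a subsequence, $\mu_j$ converges against $C_c$ functions to a measure $\mu$ of mass $m\in[0,1]$. We claim that $\mu/m\in\M$ if $m>0$.

Let $\kappa\in C_c(\R^n\times\R^n;[0,1])$ equal $1$ on $K$. Since $w$ is bounded,
\[
\int\big(L(x,v,\lambda_jf(x))+c\big)\,d\mu_j\le\frac{2\|w\|_\infty}{T_j}\longrightarrow0 .
\]
The integrand converges locally uniformly to $\ell$. It is nonnegative outside $K$, once $V_R$ is chosen large enough. Hence $\int\kappa\ell\,d\mu\le0$. Letting $\kappa\uparrow1$ gives $\int\ell\,d\mu\le0$, and then $\int|v|\,d\mu<\infty$ by \eqref{growth}.

Next, $\int g_j\,dt<0$ and \eqref{g3} imply $T_j^{-1}\int g_j^+\,dt\le C_1\rho_j$. By \eqref{g2}, for each $N\ge R$,
\[
\int_{\{|x|\le N,\ |v|\ge V_N\}}|v|\,d\mu_j\longrightarrow0 .
\]
For $\phi\in C^1_c(\R^n)$ we may therefore pass to the limit in $\big|\int v\cdot D\phi\,d\mu_j\big|\le2\|\phi\|_\infty/T_j$. This gives $\int v\cdot D\phi\,d\mu=0$ and proves the claim.

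Now apply \eqref{g1} with weight $\kappa$ and \eqref{g3} with weight $1-\kappa$:
\[
0>\frac1{\rho_jT_j}\int_0^{T_j}g_j\,dt\ge-\int\kappa\,\Delta_{\lambda_j}(x,v,f(x))\,d\mu_j+\sigma\Big(1-\int\kappa\,d\mu_j\Big).
\]
Let $j\to\infty$ and then $\kappa\uparrow1$, using \eqref{bdd}. We obtain
\begin{equation}\label{key}
\int\Psi(x,v,f(x))\,d\mu\ge\sigma(1-m).
\end{equation}
This is impossible if $m=0$. If $m>0$, note that $\Psi(x,v,\cdot)$ is strictly increasing where $a_+a_->0$. So \hL2 gives
\[
\int\Psi(x,v,f(x))\,d\mu<\int\Psi(x,v,w(x))\,d\mu\le0,
\]
which again contradicts \eqref{key}.

\textbf{Step 3. Construction of a subsolution.} For small $\lambda$ define
\[
z(x)=\inf\Big\{f(\gamma(0))+\int_0^T\big(L(\gamma,\dot\gamma,\lambda f(\gamma))+c\big)\,dt:\ T\ge0,\ \gamma\text{ Lipschitz},\ \gamma(T)=x\Big\}.
\]
The expression in braces equals $f(x)+\int_0^Tg_\lambda\,dt$, so $f-\eps\le z\le f$ by Step 2. Appending straight segments to curves shows that $z$ is locally Lipschitz. It also shows that, at points of differentiability, $v\cdot Dz\le L(x,v,\lambda f)+c$ for all $v$. Therefore
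\[
H(x,Dz,\lambda z)\le H(x,Dz,\lambda f)\le c\quad\text{almost everywhere,}
\]
and $u_\lambda\ge z\ge w-2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Lemma \ref{criterion} to $\E$, which contains $w_*$. Condition (b) is Proposition \ref{upper}. Under \hA2, condition (a) is Proposition \ref{lower}. Under \hA1, let $w$ be any critical subsolution satisfying the integral constraints. Apply Proposition \ref{lower} to its cutoffs from Lemma \ref{cutoff}(ii), with $R>R_1$ arbitrary. This gives $\liminf u_\lambda\ge w$, and in particular (a). So $u_\lambda\to u_0$.

If $\M\ne\emptyset$, then $u_0$ is finite by \hL2 and Lemma \ref{constraint}. It is then a limit function, so it satisfies the integral constraints. Under \hA1, we have just seen that it dominates every $w\in\Sub_0$ satisfying them.

It remains to prove $\M\ne\emptyset$ when \hA1 holds and $c=c(H)$. Suppose that $\M=\emptyset$, and apply the convergence statement to the Hamiltonian $H(x,p,0)+u$. Its class $\E$ contains cutoffs of $w_*+k$ for all $k$, so its maximal subsolutions tend to $+\infty$. Hence there are $\lambda>0$ and $z$ with $\lambda z+H(x,Dz,0)\le c$ in $\R^n$ and $z>1$ on $\overline B_{R_0}$. By \hA1, $\max\{z,1\}$ is a subsolution of \eqref{EP} at the level $c-\min\{\lambda,\eps_0\}$. This contradicts the definition of $c(H)$.
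\end{proof}

\section{Convergence through a monotone envelope}\label{sec:env}

In this section we apply Lemma \ref{criterion} to
\[
\F=\{w\in\Sub_0:\ w\le z\text{ for some }\lambda\in(0,1]\text{ and some }z\in\Sub_\lambda\}.
\]

\begin{lem}\label{scaling}
Assume \hC. If $w\in\Sub_0$, $z\in\Sub_\lambda$ and $w\le z$, then $w\le u_{\lambda'}$ for all $\lambda'\in(0,\lambda]$.
\end{lem}

\begin{proof}
Put $\theta=(\lambda'/\lambda)^q$ and $\hat z=\theta z+(1-\theta)w$, so that $w\le\hat z\le z$. At a point of differentiability, use the convexity in \hC, with the sign of $z(x)$, between $(Dz,|\lambda z|^q)$ and $(Dw,0)$. Since $\theta|\lambda z|^q=|\lambda'z|^q$, we get
\[
H(x,D\hat z,\lambda'\hat z)\le H(x,D\hat z,\lambda'z)\le\theta H(x,Dz,\lambda z)+(1-\theta)H(x,Dw,0)\le c .
\]
Hence $\hat z\in\Sub_{\lambda'}$.
\end{proof}

The next lemma turns an inequality on a ball into a global one.

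\begin{lem}\label{extension}
Assume \hA0. Let $w\in\Sub_0$ and $z\in\Sub_\lambda$ satisfy $w<z$ on $\overline B_R$, where $R>R_0$. Then there are $\tilde w\in\Sub_0$ and $\tilde z\in\Sub_\lambda$ with $\tilde w=w$ on $B_R$ and $\tilde w\le\tilde z$ in $\R^n$.
\end{lem}

\begin{proof}
By monotonicity on $\{z>0\}$ and \hA0 on $\{z\le0\}$, the function $z^+$ is a critical subsolution in $\{|x|>R_0\}$. So $\tilde w=\min\{w,z^+\}$ equals $w$ on $B_R$ and belongs to $\Sub_0$. Where $\tilde w>z$ we have $z<0$, hence $\tilde w\le0$. Thus $\tilde z=\max\{z,\tilde w\}$ belongs to $\Sub_\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{convex}}
Lemma \ref{scaling} gives condition (a) of Lemma \ref{criterion}. Let $u$ be a limit function, with approximating sequence $z_j$. Given $R>R_0$ and $\eta>0$, we have $u-\eta<z_j$ on $\overline B_R$ for large $j$. By Lemma \ref{extension}, some element of $\F$ equals $u-\eta$ on $B_R$. This proves (b), so $u_\lambda\to\sup\F$.

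If $u_\lambda$ is finite, then $u_\lambda\in\Sub_\lambda$. Hence $w_\lambda\le\sup\F$, and $w_\lambda\le w_{\lambda'}$ for $\lambda'\le\lambda$ by Lemma \ref{scaling}. If $u_\lambda\equiv+\infty$, apply Lemmas \ref{extension} and \ref{scaling} to $w_*+k$ for large $k$. They show that $\sup\F$ and all $u_{\lambda'}$ with $\lambda'\le\lambda$ are identically $+\infty$. In both cases $w_\lambda$ is monotone and $w_\lambda\le\sup\F$. Each element of $\F$ lies below some $w_\lambda$, so $\lim w_\lambda=\sup\F$. \qed

\begin{rmk}
On a closed manifold Lemma \ref{extension} is not needed, because $u-\eta\le z_j$ holds everywhere. So Lemma \ref{scaling} and compactness prove the convergence statement of \cite{DFIZ} without Mather measures.
\end{rmk}

\subsection{Proof of Theorem \ref{periodic}}
If $c>c_\per$, let $\psi$ be any periodic subsolution at the level $c_\per$. For $w\in\Sub_0$ and $M$ large, $\max\{\min\{w,\psi+M\},\psi-M\}$ is a bounded element of $\Sub_0$, so Section \ref{sec:max} applies. Condition (a) follows from Lemma \ref{scaling}.

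To prove (b), let $z_j\in\Sub^*_{\lambda_j}$ converge to $u$, and fix $R>R_0$ and $\eta>0$. By Lemma \ref{correctors} there are $t>0$ and periodic Lipschitz functions $\phi_\pm$ such that, almost everywhere in $\{|x|>R_0\}$,
\[
G(x,D\phi_+)\le c-t(\psi-\eta),\qquad G(x,D\phi_-)\le c+t(\psi+\eta).
\]
Write $z=z_j$ and $\lambda=\lambda_j$, with $j$ large.

First let $\theta=\lambda/(\lambda+t)$ and
\[
h=\max\{(1-\theta)z+\theta\phi_-,\ \psi+2\eta\}.
\]
As $\theta\to0$, the first entry can exceed the second only where $z>\psi+\eta$. There $G(x,Dz)\le c-\lambda(\psi+\eta)$. Since $(1-\theta)\lambda=\theta t$, convexity shows that $h$ is a critical subsolution in $\{|x|>R_0\}$. Moreover $h>u-\eta$ on $\overline B_R$, and $h\le\max\{z,\psi\}+2\eta$ in $\R^n$ because $z\ge-C_0$. Fix $M$ with $\psi+M>u$ on $\overline B_R$. Then
\[
w=\min\{u-\eta,\ h,\ \psi+M\}
\]
belongs to $\Sub_0$, equals $u-\eta$ on $\overline B_R$, and is bounded uniformly in $j$.

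Next let $\hat z=(1-\lambda/t)w+(\lambda/t)\phi_+-4\eta$. For large $j$ we have $w-5\eta\le\hat z\le w-3\eta$, and $\hat z<z$ on $\overline B_R$. By convexity,
\[
G(x,D\hat z)\le c-\lambda(\psi-\eta)\quad\text{almost everywhere in }\{|x|>R_0\}.
\]
Since $\hat z\le\max\{z,\psi\}-\eta$, we have $\hat z\le\psi-\eta$ wherever $\hat z>z$. Hence $\max\{z,\hat z\}\in\Sub_\lambda$, and so $w-5\eta\in\F$. This gives $u-6\eta\le\sup\F$ on $B_R$, which proves (b). \qed

\begin{rmk}\label{bounded}
Let $G=G_\per-V$ with $V\in C_c(\R^n)$, and let $c=c_\per$. Davini \cite{Dav} proves that, for $V\ge0$, the bounded solutions of \eqref{DP} are bounded uniformly in $\lambda$. They coincide with $u_\lambda$ by comparison, since $G$ is bounded below and so elements of $\Sub^*_\lambda$ are bounded. For $V$ of any sign, $u_\lambda$ lies below the solution for $V^+$. So divergence does not occur in this case.
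\end{rmk}

\section{Counterexamples}\label{sec:ex}

\subsection{Proof of Theorem \ref{counter}(i)}
Let $b(x)=\min\{|x|,1\}$. Let $W:\R\to[-3,1]$ be smooth, with $W=-3$ on $(-\infty,1]$ and $W(x)=\sin\log x$ on $[2,\infty)$. Put $N=\|W'\|_\infty+1$ and
\[
H(x,p,u)=|p-W'(x)-b(x)|-b(x)+\big((|p|-N)^+\big)^2+u .
\]
Since $H(x,W',0)=0$ and $H(0,\cdot,0)\ge0$, we have $c(H)=0$. For $|x|\ge2$, $H(x,0,0)=W'(x)\le1/|x|$. The other parts of \hA2 hold with $\rho(t)=t$.

Any $z\in\Sub_\lambda$ satisfies $\lambda z\le1$ and $z'-\lambda z\ge W'$. Multiplying the latter by $e^{-\lambda x}$ and integrating to $+\infty$ gives
\[
z(x)\le U_\lambda(x):=W(x)-\int_0^\infty e^{-t}\,W(x+t/\lambda)\,dt .
\]
We have $U_\lambda'=W'+\lambda U_\lambda$ and $|U_\lambda|\le4$, and $U_\lambda\le0$ on $(-\infty,1]$. For $\lambda\le1/4$ it follows that $\lambda U_\lambda\le b$ and $|U_\lambda'|\le N$, so $H(x,U_\lambda',\lambda U_\lambda)=0$. Hence $u_\lambda=U_\lambda$, and
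\[
u_\lambda(0)=-3-\operatorname{Im}\big(\lambda^{-i}\,\Gamma(1+i)\big)+O(\lambda).
\]
Since $\Gamma(1+i)\ne0$, this has no limit. \qed

\subsection{Proof of Theorem \ref{counter}(ii)}
Write $x=(1+y)(\cos s,\sin s)$. For $\xi\in\R^2$ set $P=\xi\cdot(-x_2,x_1)$ and $Q=\xi\cdot x/|x|$. Thus $P=\partial_s\phi$ and $Q=\partial_y\phi$ when $\xi=D\phi$. Fix the following objects.
\begin{itemize}
\item A smooth odd function $\tau$ with $\tau(t)=t$ on $[-1,1]$ and $0\le\tau'\le1$, constant on $[\frac32,\infty)$. Put $\omega(Q)=\|\tau''\|_\infty\big((|Q|-1)^+\big)^2$. Then $|\tau|\le\frac32$ and $|\tau(Q)-Q|\le\omega(Q)$.
\item The sequence $y_1=\frac18$, $y_{k+1}=y_k^4$, and a continuous even function $e$ on $[-\frac12,\frac12]$ with $y^4\le e(y)\le y^2$, such that for all $k$
\[
e(y)=y^2\ \text{ if }2y_{k+1}\le|y|\le y_k/2,\qquad e(y)=y^4\ \text{ if }\big||y|-y_k\big|\le y_k/4 .
\]
\item $W\in C_c^\infty(\R^2)$ with $W=\cos s$ for $|y|\le\frac12$, and a continuous $\zeta:\R^2\to[0,1]$ supported in $\{|y|<\frac12\}$ with $\zeta=1$ for $|y|\le\frac14$.
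\end{itemize}
With $\xi=p-DW(x)$, define
\[
H(x,p,u)=\zeta\Big[P+P^2+\omega(Q)-y^2Q-e(y)+u+\tfrac12\cos s\;\tau(Q)\tau(u)\Big]+(1-\zeta)\big[|\xi|^2-1+u\big].
\]
The discount creates a radial drift of mean $\lambda/4$ near the unit circle. The drift $-y^2$ cancels it at $y=\sqrt\lambda/2$, and $e$ makes this radius cheap only at certain scales.

\textbf{Step 1. Basic properties.} The first bracket is $C^1$ in $Q$. It is affine in $Q$ for $|Q|\le1$, and its second derivative in $Q$ is at least $(2-\frac34)\|\tau''\|_\infty$ for $|Q|>1$. So $H$ is convex in $p$. The stated bounds on $H$, $\partial_uH$ and $\partial_u^2H$ are immediate. We have $H=|p|^2-1+u$ for large $|x|$, and $\min_pH(x,p,0)=-\frac14$ on the unit circle, so \eqref{IS} holds.

The bounded function $W$ is a subsolution at the level $0$. If $w$ is a subsolution of \eqref{EP} at a level $a$, then $\partial_s(w-W)\le a+O(y^2)$ almost everywhere near $y=0$. Integrating in $s$ gives $a\ge0$, so $c(H)=0$. For $a=0$, the same inequality shows that $w-W$ is nonincreasing along the unit circle, hence constant on it.

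For $z\in\Sub_\lambda$ put $\hat z=z-W$. Almost everywhere in $\{|y|<\frac14\}$,
\begin{equation}\label{strip}
\partial_s\hat z+\omega(\partial_y\hat z)-y^2\partial_y\hat z+\lambda z+\tfrac12\cos s\;\tau(\partial_y\hat z)\,\tau(\lambda z)\le e(y).
\end{equation}
Where $z\ge0$, the last two terms on the left add up to at least $\lambda z/4$. Integrating in $s$ and letting $y\to0$ shows that $z$ cannot be positive on the whole unit circle. By Proposition \ref{perron}, $u_\lambda$ is locally bounded, uniformly in $\lambda$.

\textbf{Step 2. A lower bound along $\lambda=y_k^6$.} The function $(\cos s+\frac18)(1-\frac12\cos s)$ has mean $-\frac18$. So there is a $2\pi$-periodic $\phi$ with
\[
\phi'(s)+(\cos s+\tfrac18)(1-\tfrac12\cos s)=-\tfrac18 .
\]
Let $h=y_k^2$ and, for large $k$,
\[
z=W+\tfrac18+\max\big\{-h,\ \min\{h,\ \lambda\phi(s)-y\}\big\}.
\]
The last term is locally constant for $|y|>2h$, so $z$ is Lipschitz on $\R^2$.

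Where $|\lambda\phi-y|<h$, we have $|y|\le2h\le y_k/2$, $P=\lambda\phi'$, $Q=-1$ and $z=\cos s+\frac18+O(h)$. Also $y^2-e(y)\le4y_{k+1}^2=o(\lambda)$ there. Hence
\[
H(x,Dz,\lambda z)=-\lambda/8+y^2-e(y)+o(\lambda)\le0 .
\]
Elsewhere $\xi=0$ almost everywhere, and $|y|\ge h/2$. Since $e(y)\ge y_k^4/16$ for $h/2\le|y|\le\frac12$, we get $H(x,Dz,\lambda z)\le O(\lambda)-y_k^4/16\le0$. Thus $z\in\Sub_\lambda$. At $x_0=(1,0)$ this gives $\limsup_{\lambda\to0^+}u_\lambda(x_0)\ge\frac98$.

\textbf{Step 3. An upper bound along $\lambda=4y_k^2$.} Let $z=u_\lambda$. Along a subsequence, $z$ converges to a critical subsolution. By Step 1, this limit equals $\cos s+U$ on the unit circle for some constant $U$. So $z=\cos s+U+o(1)$ uniformly for $|y|\le2y_k$.

For large $k$ we have $|\lambda z|\le1$ in this strip. Since $|\tau(Q)-Q|\le\omega(Q)$, \eqref{strip} implies
\begin{equation}\label{transport}
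\partial_s\hat z+\big(\tfrac12\lambda z\cos s-y^2\big)\partial_y\hat z+\lambda z\le e(y).
\end{equation}
Let $Y$ be $2\pi$-periodic with $Y'=\frac12(\cos s+U)\cos s-\frac14$, and consider the closed curves $y=\eta+\lambda Y(s)$ with $|\eta-y_k|\le\lambda$. On them $y=y_k(1+o(1))$, so $y^2=\lambda/4+o(\lambda)$ and $e(y)=y^4=o(\lambda)$. The coefficient of $\partial_y\hat z$ in \eqref{transport} is therefore $\lambda Y'+o(\lambda)$.

The gradients of $\hat z$ are uniformly bounded near the unit circle. By Fubini's theorem, for almost every $\eta$ and almost every $s$,
\[
\frac{d}{ds}\,\hat z\big(s,\eta+\lambda Y(s)\big)\le-\lambda(\cos s+U)+o(\lambda).
\]
Integrating over a period gives $U\le0$. Hence
\[
\liminf_{\lambda\to0^+}u_\lambda(x_0)\le1<\tfrac98\le\limsup_{\lambda\to0^+}u_\lambda(x_0),
\]
and $u_\lambda$ does not converge. \qed

\appendix
\section{Approximate periodic correctors}

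For a continuous, convex, superlinear Hamiltonian on $\mathbb T^n$, the ergodic constant is minus the minimum of the action over closed probability measures, and the minimum is attained \cite[Theorem 5.7]{DFIZ}. The minimizers are the Mather measures on $\mathbb T^n$.

\begin{lem}\label{correctors}
In the setting of Theorem \ref{periodic}, with $\psi$ as in its proof, for every $\eta>0$ there are $t>0$ and periodic Lipschitz functions $\phi_\pm$ such that $G_\per(x,D\phi_\pm)\pm t\psi\le c+t\eta$ almost everywhere.
\end{lem}

\begin{proof}
If $c>c_\per$, take $\phi_\pm=\psi$ and $t$ small. Now let $c=c_\per$. Let $c_\pm(t)$ be the ergodic constant of $G_\per\pm t\psi$, and let $\nu_t^\pm$ be one of its Mather measures. With $L_\per$ the Lagrangian of $G_\per$,
\[
c_\pm(t)=-\int L_\per\,d\nu^\pm_t\pm t\int\psi\,d\nu^\pm_t\le c\pm t\int\psi\,d\nu_t^\pm .
\]
Since $|c_\pm(t)-c|\le t\|\psi\|_\infty$, we have $\int L_\per\,d\nu_t^\pm\to-c$ as $t\to0^+$. By superlinearity the measures $\nu_t^\pm$ are tight and $|v|$ is uniformly integrable, so all their limit points are Mather measures of $G_\per$. Hence $\int\psi\,d\nu_t^\pm\to0$, and $c_\pm(t)\le c+t\eta$ for small $t$. Take $\phi_\pm$ to be periodic subsolutions for $G_\per\pm t\psi$ at the levels $c_\pm(t)$.
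\end{proof}

\end{document}
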